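# Linear resolutions of curves in products of projective spaces from a trimmed Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobb stated that the ideal sheaf of a smooth nondegenerate curve in a product of projective spaces has a linear resolution starting in total degree $a=\max_{i\ne j}(d_i+d_j-r_i-r_j)+2$. We give a short, self-contained proof in every characteristic, using Koszul and Čech complexes. The proof also closes a gap in the original argument, whose Eagon–Northcott complex is in general not exact along the curve.

## 1. The theorem

Work over an algebraically closed field $\Bbbk$. Let $X=\mathbb P^{r_1}\times\dots\times\mathbb P^{r_n}$ and $\rho=\dim X$. Write $e_1,\dots,e_n$ for the standard basis of $\mathbb Z^n$, and put $|m|=\sum m_i$.

Throughout, $C\subseteq X$ is a smooth irreducible projective curve of genus $g$, and $d_i=\deg\mathcal O_C(e_i)$. We call $C$ *nondegenerate* if no nonzero linear form on any factor vanishes on it.

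**Theorem 1** ([C, Theorem A]). *Let $n>1$, let $C$ be nondegenerate, and put*
$$a=\max_{i\neq j}\,(d_i+d_j-r_i-r_j)+2 .$$
*There is an exact sequence*
$$\cdots\to\mathcal E_2\to\mathcal E_1\to\mathcal E_0\to\mathcal I_C\to0 \tag{$*$}$$
*in which $\mathcal E_s$ is a finite direct sum of line bundles $\mathcal O_X(-m)$ with $m\in\mathbb N^n$ and $|m|=a+s$. In particular, $C$ is cut out scheme-theoretically by multihomogeneous forms of total degree $a$.*

A *linear presentation with $a$ generators* of a line bundle $A$ on $C$ is an exact sequence
$$\bigoplus_{i=1}^n\mathcal O_X(-e_i)^{N_i}\xrightarrow{\ u\ }\mathcal O_X^{\,a}\to A\to0 .$$
Theorem 1 follows at once from the next two statements, both proved below.

**Proposition 2.** *Under the hypotheses of Theorem 1, some line bundle of positive degree on $C$ has a linear presentation with $a$ generators.*

**Theorem 3.** *Let $a$ be any integer such that some line bundle of positive degree on $C$ has a linear presentation with $a$ generators. Then $\mathcal I_C$ has a finite resolution of the form $(*)$.*

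### Previous work

Gruson, Lazarsfeld and Peskine [GLP] proved that a nondegenerate integral curve of degree $d$ in $\mathbb P^r$ is $(d-r+2)$-regular. They constructed a linear presentation and used its Eagon–Northcott complex, which is exact away from the curve. This suffices to bound regularity, and on a single projective space regularity gives a linear resolution. Lozovanu [Lo] bounded the multigraded regularity of smooth curves in $\mathbb P^{r_1}\times\mathbb P^{r_2}$, for $r_1,r_2\geq2$ and birational nondegenerate projections.

The only earlier argument for Theorem 1 that I know is Cobb's [C]. He proves Proposition 2 with a Beilinson spectral sequence, identifies $\mathcal I_C$ with a Fitting ideal, and takes $(*)$ to be the Eagon–Northcott complex of $u$. This proves the last sentence of Theorem 1 and gives a complex that is exact away from $C$.

For exactness along $C$, he invokes the assertion that the Eagon–Northcott complex is exact when $C$ is smooth (the Fact in the section "Background and Notation"). That assertion fails, even for the example in the introduction of [C], as §5 shows.

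### What is new

Theorem 3 and its construction are new. The presentation $u$ exhibits $C$ as the zero scheme of bilinear forms on $\mathbb P^{a-1}\times X$. There are usually too many forms, so their Koszul complex has unwanted cohomology. One explicit subcomplex, given by (2) below, removes it. Pushing this subcomplex down to $X$ and dualizing resolves $\mathcal O_C$.

The proof uses no Beilinson spectral sequence, Fitting ideal, Eagon–Northcott complex or theory of regularity, and it quotes no lemma from [C] or [GLP]. Section 2 condenses their construction of the presentation, and the ideas there are theirs. Sections 3 and 4 replace Cobb's appeal to the false assertion. They are longer than that appeal, but to my knowledge they give the first complete proof that an exact sequence $(*)$ exists.

Three classical ideas enter. Pushing forward Koszul complexes is the method of Kempf, Lascoux and Weyman [W, Ch. 5]. The complexes $D_k$ in Lemma 4 are Serre's filtration of the Koszul complex [S, Ch. IV]; compare the Skoda complexes of [La, §9.6]. Truncating to obtain linearity goes back to Eisenbud and Goto [EG].

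## 2. Proof of Proposition 2

Let $V_i$ be the space of linear forms on $\mathbb P^{r_i}$, and put
$$M_i=\ker\big(V_i\otimes\mathcal O_C\to\mathcal O_C(e_i)\big),\qquad M=\bigoplus_iM_i .$$
The bundle $M_i$ has rank $r_i$ and degree $-d_i$.

**The line bundle.** Fix $p\in C$. By nondegeneracy, $V_i$ has a basis $v_0,\dots,v_{r_i}$ with strictly decreasing orders of vanishing at $p$. Filter $M_i$ by the sheaves of relations among $v_0,\dots,v_k$. In a relation $\sum_{j\le k}f_jv_j=0$ near $p$, we must have $f_k(p)=0$. So the coefficient $f_k$ embeds the $k$-th quotient of the filtration in $\mathcal O_C(-p)$.

The $r_i$ quotients are therefore line bundles of degrees $-1-\epsilon$, where the integers $\epsilon$ are nonnegative and sum to $d_i-r_i$. In particular $d_i\geq r_i$ and $a\ge2$. Since $n>1$, any one or two of the $\epsilon$'s, from the same factor or from different factors, sum to at most $a-2$. Hence $\mathcal O_C$, $M$ and $\bigwedge^2M$ have filtrations whose quotients are line bundles of degree at least $-a$.

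A general line bundle $L$ of any given degree $\geq g-1$ has $H^1(L)=0$. Indeed, otherwise $\omega_C\otimes L^{-1}$ is effective of degree at most $g-1$, and such bundles form a family of dimension less than $g$. So a general line bundle $A$ of degree $g-1+a>0$ satisfies
$$H^1\big(C,\ A\otimes\textstyle\bigwedge^jM\big)=0\qquad(j=0,1,2). \tag{1}$$
By Riemann–Roch, $h^0(A)=a$.

**The presentation.** Let $\Delta\subset C\times X$ be the graph of the inclusion, and let $\pi:C\times X\to X$ be the projection. We also write $A$ for its pullback to $C\times X$.

The fibre of $M_i$ at a point consists of the linear forms on $\mathbb P^{r_i}$ vanishing there. Thus evaluation maps $\mathcal M=\bigoplus_iM_i\boxtimes\mathcal O_X(-e_i)$ onto $\mathcal I_\Delta$. Since $\operatorname{rank}\mathcal M=\rho=\operatorname{codim}\Delta$, the Koszul complex
$$\textstyle\bigwedge^2\mathcal M\to\mathcal M\to\mathcal I_\Delta\to0$$
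is exact.

By (1), $R^1\pi_*$ kills $A\otimes\mathcal M$ and $A\otimes\bigwedge^2\mathcal M$. It also kills their quotients, because $R^2\pi_*=0$. These quotients include $A\otimes\mathcal I_\Delta$ and the kernel of $A\otimes\mathcal M\to A\otimes\mathcal I_\Delta$. Hence $A\otimes\mathcal M\to A\to A|_\Delta\to0$ stays exact under $\pi_*$. The result is
$$\bigoplus_iH^0(A\otimes M_i)\otimes\mathcal O_X(-e_i)\to H^0(A)\otimes\mathcal O_X\to A\to0 .\qquad\square$$

## 3. The trimmed Koszul complex

Fix $A$ and $u$ as in Theorem 3. As $A$ has positive degree, $a\geq2$. Let $Z=\mathbb P^{a-1}$, with coordinates $w_1,\dots,w_a$, and put $h=a-2$. Let $S=\Bbbk[x_\nu]$ be the $\mathbb Z^n$-graded polynomial ring on the homogeneous coordinates of all the factors of $X$.

### The bilinear equations

Each entry of the row vector
$$\sigma=(w_1,\dots,w_a)\,u$$
is bilinear in $w$ and the coordinates of one factor of $X$. The zero scheme $\Gamma\subset Z\times X$ of $\sigma$ is $\operatorname{Proj}\operatorname{Sym}(\operatorname{coker}u)$. Since $\operatorname{coker}u=A$ is a line bundle on $C$, this is the graph of the map $\varphi:C\to Z$ given by the $a$ generators of $A$. The map $\varphi$ is finite because $\deg A>0$.

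The scheme-theoretic fibre of $\Gamma$ over $z\in Z$ is cut out by the linear forms $\sigma(z,\cdot)$, so it is a product of linear spaces. Being finite, it is empty or a reduced point. This has two consequences.

* The map $\varphi$ is a closed embedding. So $Y=\varphi(C)$ is smooth of codimension $h$ in $Z$.
* For $z\in Y$, the linear forms $\sigma(z,\cdot)$ span a space of dimension exactly $\rho$.

### The subcomplex

Let $\mathcal V=\bigoplus_i\mathcal O_Z(1)^{N_i}$, and give its $i$-th summand degree $e_i$. Write $\sigma=\sum_\nu s_\nu x_\nu$, where $s_\nu\in H^0(Z,\mathcal V)$ has the same degree as $x_\nu$. Put
$$\mathcal V'=\mathcal I_Y\mathcal V+\sum_\nu\mathcal O_Z\,s_\nu\ \subseteq\ \mathcal V .$$
Define subsheaves $\mathcal N^j\subseteq\bigwedge^j\mathcal V$ by
$$\mathcal N^j=\textstyle\bigwedge^j\mathcal V\quad(j\le h),\qquad\qquad\mathcal N^{j+1}=\mathcal V'\wedge\mathcal N^j\quad(j\ge h). \tag{2}$$
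They inherit the $\mathbb N^n$-grading, so $\mathcal N^j=\bigoplus_{|m|=j}\mathcal N_m$. Since every $s_\nu$ lies in $\mathcal V'$, the sheaves
$$K^j=\bigoplus_{|m|=j}\mathcal N_m\boxtimes\mathcal O_X(m)$$
form a subcomplex $K$ of the Koszul complex on $Z\times X$ with differential $\sigma\wedge-$.

We compute its cohomology with the following lemma, in which $J^k=R$ for $k\le0$.

**Lemma 4.** *Let $y_1,\dots,y_h$ be a regular sequence generating an ideal $J$ of a Noetherian local ring $R$. Let $\eta=(y_1,\dots,y_h,0,\dots,0)\in R^b$. The complex with terms $J^{t-h}\bigwedge^tR^b$ and differential $\eta\wedge-$ has cohomology $R/J$ in degree $h$, and no other cohomology.*

*Proof.* For $k\geq0$, let $D_k$ be the subcomplex of the Koszul complex of $y_1,\dots,y_h$ with terms $J^{k+t-h}\bigwedge^tR^h$. Thus $D_0$ is the whole Koszul complex. Sort exterior monomials by which of the last $b-h$ basis vectors they contain. This splits the complex of the lemma into $D_0$ and shifted copies of the $D_k$ with $k\ge1$. So it suffices to show that $D_k$ is exact for $k\geq 1$.

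The map $D_0\to D_0/D_1=(R/J)[-h]$ is a quasi-isomorphism, so $D_1$ is exact. Moreover, $\bigoplus_kD_k/D_{k+1}$ is the Koszul complex on the variables of the polynomial ring $\operatorname{gr}_JR$ over $R/J$. Its only cohomology is $R/J$, in the summand $k=0$. So $D_k/D_{k+1}$ is exact for $k\geq1$, and induction finishes the proof. $\square$

**Lemma 5.** *The only nonzero cohomology sheaf of $K$ is a line bundle on $\Gamma$, in degree $\rho+h$.*

*Proof.* Work at a closed point $(z,x)$, with local ring $R$, and trivialize the $\mathcal O_X(e_i)$ near $x$. If $z\notin Y$, then $K$ is locally the full Koszul complex of a nonvanishing section, so it is exact there.

Let $z\in Y$. The $s_\nu$ span a space of dimension exactly $\rho$ at every point of $Y$. Choose $\rho$ of them that are independent at $z$. They generate a free summand $P$ of $\mathcal V_z$, say $\mathcal V_z=P\oplus Q$. The $Q$-components of the other $s_\nu$ vanish along $Y$, so $\mathcal V'_z=P\oplus\mathcal I_YQ$.

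In (2), $h$ factors of a product are unrestricted, and each further factor from $Q$ needs a coefficient in $\mathcal I_Y$. Therefore
$$\mathcal N^j_z=\bigoplus_{s+t=j}\textstyle\bigwedge^sP\otimes\mathcal I_Y^{\,t-h}\bigwedge^tQ .$$
Extend scalars along the flat map $\mathcal O_{Z,z}\to R$, and put $J=\mathcal I_YR$. Write $\sigma=\xi+\eta$ with $\xi\in P$ and $\eta\in JQ$. Then
$$K_{(z,x)}=\big(\textstyle\bigwedge^\bullet P,\ \xi\wedge-\big)\otimes_R\big(J^{\bullet-h}\bigwedge^\bullet Q,\ \eta\wedge-\big). \tag{3}$$

Suppose $(z,x)\notin\Gamma$. Then $\sigma$ is nonzero at this point and $\eta$ is zero there, so some entry of $\xi$ is a unit. The first factor of (3) is contractible, and (3) is exact.

Suppose $(z,x)\in\Gamma$. Since $\Gamma$ is smooth of codimension $\rho+h$, the differentials of the entries of $\sigma$ span a space of dimension $\rho+h$. As $\xi$ has only $\rho$ entries, some $h$ entries $y_1,\dots,y_h$ of $\eta$ have independent differentials. They lie in the ideal $J$ of $Y\times X$, which is smooth of codimension $h$. So they form a regular sequence generating $J$. After a change of basis of $Q$ over $R$, we have $\eta=(y_1,\dots,y_h,0,\dots,0)$.

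By Lemma 4, (3) is quasi-isomorphic to the Koszul complex of $\xi$ over $R/J$, shifted by $h$. The $\rho$ entries of $\xi$ cut out $\Gamma$ in $Y\times X$, in codimension $\rho$. They therefore form a regular sequence on $R/J$. The only cohomology of (3) is $\mathcal O_{\Gamma,(z,x)}$, in degree $\rho+h$. $\square$

## 4. Proof of Theorem 3

Let $\omega=\mathcal O_Z(-a)$, and let $\mathfrak m\subset S$ be the ideal generated by all the variables. A tilde denotes the sheaf on $X$ associated with a graded $S$-module.

### Step 1: push forward

Take Čech cochains $\check C^q$ for the standard affine cover of $Z$. Form the bounded complex $T$ of graded free $S$-modules
$$T^t=\bigoplus_{|m|+q=t}\check C^q(\mathcal N_m\otimes\omega)\otimes_\Bbbk S(m).$$
Its differential $\partial$ is the sum, with the usual signs, of the Čech differential and $\sigma\wedge-$.

The complex $\widetilde T$ computes the derived direct image of $K\otimes\omega$ on $X$. The projection maps $\Gamma$ isomorphically onto $C$. So by Lemma 5, the only cohomology of $\widetilde T$ is a line bundle $\mathcal L$ on $C$, in degree
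$$\rho+h=(a-1)+(\rho-1).$$

Modulo $\mathfrak m$, only the Čech differential survives. Cancelling the trivial summands of $T$ therefore gives a quasi-isomorphic complex $B$ with
$$B^t\cong\bigoplus_{|m|+q=t}H^q(Z,\mathcal N_m\otimes\omega)\otimes_\Bbbk S(m).$$
Explicitly, choose a basis $\{c_\alpha\}$ of a complement to the cocycles in each space of Čech cochains. The elements $c_\alpha$ and $\partial c_\alpha$ are linearly independent modulo $\mathfrak m$. Degrees in $T$ are bounded below, so by the graded Nakayama lemma these elements are part of a homogeneous $S$-basis of $T$. They span an exact subcomplex, and $B$ is the quotient by it.

### Step 2: dualize

Let $G$ be the dual complex, indexed by
$$G_i=\operatorname{Hom}_S(B^{a-1+i},S)\cong\bigoplus_{|m|+q=a-1+i}H^q(Z,\mathcal N_m\otimes\omega)^*\otimes_\Bbbk S(-m). \tag{4}$$
Then $\mathcal H_i(\widetilde G)=\mathcal Ext^{\rho-1-i}(\mathcal L,\mathcal O_X)$. Since $C$ is smooth of codimension $\rho-1$, this is a line bundle on $C$ for $i=0$, and it is zero otherwise.

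We claim that $G_0=S$ and that $G_i=0$ for $i<0$. The summands of (4) with $i\le0$ have $|m|+q\le a-1$, which leaves three cases.

* If $m=0$, then $\mathcal N_m\otimes\omega=\mathcal O_Z(-a)$. Its only cohomology is $H^{a-1}=\Bbbk$, which contributes $S$ to $G_0$.
* If $1\le|m|\le a-2$, then by (2), $\mathcal N_m\otimes\omega$ is a sum of copies of $\mathcal O_Z(|m|-a)$. It has no cohomology.
* If $|m|=a-1$, then $q=0$. Here $\mathcal N_m\otimes\omega$ is a subsheaf of a sum of copies of $\mathcal O_Z(-1)$, so it has no nonzero sections.

This proves the claim. Thus $\mathcal H_0(\widetilde G)$ is both a quotient of $\mathcal O_X$ and a line bundle on $C$, so it is $\mathcal O_C$. We obtain an exact sequence
$$\cdots\to\widetilde G_2\to\widetilde G_1\to\mathcal I_C\to0 .$$
By (4), $G_i$ is a finite sum of modules $S(-m)$ with $m\in\mathbb N^n$ and $|m|\le a-1+i$.

### Step 3: make the inequality an equality

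For $i\geq1$, let $G_i'\subseteq G_i$ be the part of total degree at least $a-1+i$. These modules form a subcomplex $G'$ of $G_{\geq1}$. It has the same associated sheaves, because $G_i/G_i'$ has finite length. Each $G'_i$ is a sum of modules $\mathfrak m^k(-m)$ with $m\in\mathbb N^n$, $k\geq 0$ and $k+|m|=a-1+i$.

Every power $\mathfrak m^k$ has a linear $\mathbb N^n$-graded free resolution. This is trivial for $k=0$. For $k\ge1$, compute both sides of
$$\operatorname{Tor}_j(\mathfrak m^k,\Bbbk)\cong\operatorname{Tor}_{j+1}(S/\mathfrak m^k,\Bbbk)$$
with the Koszul resolution of $\Bbbk$. The left side lies in total degrees $\geq k+j$, and the right side in total degrees $\le k+j$.

So $G'_i$ has a finite free resolution $F_{i,\bullet}$ in which $F_{i,j}$ is generated in degrees $m\in\mathbb N^n$ with $|m|=a-1+i+j$. Iterated mapping cones assemble these resolutions into a free complex quasi-isomorphic to $G'$, with $\bigoplus_{i+j=t}F_{i,j}$ in degree $t$. Hence the sheaves
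$$\mathcal E_s=\bigoplus_{\substack{i+j=s+1\\ i\geq1}}\widetilde F_{i,j}$$
resolve $\mathcal I_C$. Each $\mathcal E_s$ is a finite sum of line bundles $\mathcal O_X(-m)$ with $m\in\mathbb N^n$ and $|m|=a+s$. This proves Theorem 3, and with it Theorem 1. $\square$

## 5. The Eagon–Northcott complex is not a resolution in general

This section is not used in the proof. It justifies the comment on [C] in §1.

The example in the introduction of [C] is a smooth rational curve of bidegree $(3,3)$ in $\mathbb P^2\times\mathbb P^2$. There $a=4$, and $u$ maps $\mathcal F=\mathcal O(-1,0)^5\oplus\mathcal O(0,-1)^5$ to $\mathcal O^4$. The maximal minors of $u$ vanish in codimension $3$, whereas the expected codimension for a $4\times10$ matrix is $7$.

The failure of exactness can be checked by hand. The $s$-th term of the Eagon–Northcott complex mapping onto $\mathcal I_C$ is a sum of $\binom{s+3}{3}$ copies of $\bigwedge^{4+s}\mathcal F$. By the Künneth formula,
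$$\sum_j\chi\big(\textstyle\bigwedge^j\mathcal F\big)\,t^j=(1+10t^3+15t^4+6t^5)^2 .$$
So the alternating sum of the Euler characteristics of the terms is
$$30-48+1000-6000+12075-10080+3024=1 .$$
But $\chi(\mathcal I_C)=\chi(\mathcal O_X)-\chi(\mathcal O_C)=0$. The complex therefore does not resolve $\mathcal I_C$.

## References

[C] J. Cobb, *Syzygies of curves in products of projective spaces*, Math. Z. 306 (2024); arXiv:2301.05979. The comments above refer to the arXiv text.

[EG] D. Eisenbud and S. Goto, *Linear free resolutions and minimal multiplicity*, J. Algebra 88 (1984), 89–133.

[GLP] L. Gruson, R. Lazarsfeld and C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983), 491–506.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[Lo] V. Lozovanu, *Regularity of smooth curves in biprojective spaces*, arXiv:0811.2407.

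[S] J.-P. Serre, *Local Algebra*, Springer, 2000.

[W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
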